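\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cl}{\mathrm C\ell}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Kop}{\mathbb K}
\newcommand{\Lop}{\mathbb L}
\newcommand{\Hb}{\mathscr H}
\newcommand{\hl}{\hat\ell}
\newcommand{\ho}{\mathbin{\hat\otimes}}
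\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rk}{rk}

\title[Odd symmetries for non-proper groupoids]{Odd symmetries and twisted equivariant $\K$-theory of non-proper groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kubota described twisted equivariant $\K$-theory in the sense of Freed--Moore by invariant odd symmetries, for proper groupoids with compact orbit space and enough finite dimensional representations. We extend this description to non-proper groupoids and arbitrary twists by using asymptotically invariant odd symmetries, and prove that it is valid for all coefficient algebras exactly when the groupoid is $\K$-amenable. We determine when exactly invariant symmetries suffice, which gives a converse of Kubota's theorem. For \'etale groupoids we also determine when every class has an asymptotically invariant representative over finite dimensional representations. As an application, every extension of coefficient algebras over a $\K$-amenable groupoid has a long exact sequence. This is false for general groupoids.
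\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The twisted equivariant $\K$-theory of Freed--Moore \cite{FM} classifies gapped quantum systems whose symmetries may be antilinear, odd or projective. Kubota \cite{Kub} defined it for a $\Z_2$-graded $\Cst$-algebra $A$ with an action of a groupoid $\G$, in terms of Fredholm operators. A gapped Hamiltonian, on the other hand, determines a symmetry, that is, a self-adjoint unitary. The two are related by Theorem 5.11 of \cite{Kub}. It identifies the $\K$-group with van Daele's group \cite{vD1,vD2} of invariant odd symmetries in $\Kop(V)\ho A$, where $V$ runs over finite dimensional twisted representations. There $\G$ is proper, its orbit space is compact, and the twisted regular representations are AFGP, that is, direct sums of finite dimensional ones.

These hypotheses exclude all non-compact groups and all non-torsion twists. Criteria for the AFGP property are given by Emerson--Meyer \cite{EM}, and Pardon \cite{Par} constructed enough vector bundles on compact orbispaces. Gomi \cite{Gom} obtained an infinite dimensional Karoubi picture for local quotient groupoids without coefficients. Bourne--Kellendonk--Rennie \cite{BKR} made the non-equivariant isomorphism explicit. In all of these the isotropy groups are compact.

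In this paper we allow any groupoid and any twist. Two things can be relaxed in Kubota's picture: $V$ may be infinite dimensional, and an invariant symmetry may be replaced by a path of symmetries which becomes invariant at infinity. Our main result, Theorem \ref{thm:main}, says when each of the four resulting pictures represents all classes for all $A$. The answer is in Table \ref{table}.

\begin{table}[ht]
\begin{tabular}{|l||c|c|}\hline
 & invariant & asymptotically invariant\\ \hline\hline
all $V$ & proper & $\K$-amenable\\ \hline
finite dimensional $V$ & proper, cocompact, AFGP & $\K$-amenable, weakly AFGP\\ \hline
\end{tabular}
\medskip
\caption{The range of each picture}\label{table}
\end{table}

In the first row and the first column the conditions are necessary and sufficient, and they give isomorphisms. Sufficiency in the lower left entry is Kubota's theorem. The upper right entry covers all amenable groupoids and all groupoids with the Haagerup property, with every twist. In the lower right entry we prove sufficiency in general and necessity for \'etale groupoids; necessity for other groupoids is left open. For a countable group and the trivial twist, this last condition says that the group is $\K$-amenable and maximally almost periodic.

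The comparison map is constructed in Section \ref{sec:2}. The construction adapts the argument of Dadarlat--Willett--Wu \cite{DWW} for localization algebras. Related descriptions of $\KK$-theory are due to Thomsen \cite{Tho1,Tho2} for groups and to Guo \cite{Guo} for spaces with actions of \'etale groupoids. Section \ref{sec:3} treats $\K$-amenability \cite{Cun,JV}; the multiplication argument there follows the one used by Skandalis \cite{Ska} for $\K$-nuclearity. Sections \ref{sec:4} and \ref{sec:5} treat the remaining entries.

In Section \ref{sec:6} we extend the long exact sequence and the Hamiltonian picture of \cite{Kub} to $\K$-amenable groupoids. No completely positive section is required. (Half-exactness under a strong form of $\K$-amenability was studied by Maghfoul \cite{Mag1,Mag2}.) We also show that the exact sequence fails for a groupoid of Higson--Lafforgue--Skandalis \cite{HLS}. Hence no exact functor of $A$ gives a van Daele picture for all groupoids.

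\subsection*{Notations}
\begin{itemize}
\item $\G$ is a second countable locally compact Hausdorff groupoid with a Haar system $\lambda$ and unit space $X$. We fix a twist $(\phi,c,\tau)$: two homomorphisms $\phi,c\colon\G\to\Z_2$ and a $\phi$-twisted extension $\G^\tau$ by $\T$. The word \emph{untwisted} refers to $(\phi,0,0)$. We write ${}^0z=z$ and ${}^1z=\bar z$.

\item A \emph{$\G$-algebra} is a separable $\phi$-twisted $\Z_2$-graded $\G$-$\Cst$-algebra $A$ with $C_0(X)A=A$ \cite[Definition 3.1]{Kub}. We write $R$ for the $\G$-algebra $C_0(X)$. Tensor products of objects over $X$ are fiberwise.

\item An \emph{$A$-module} is a countably generated twisted equivariant Hilbert $A$-module $E$ \cite[Definition 3.4]{Kub}, with grading $\gamma$. Thus $g\in\G^\tau$ acts by an isometry $u_g\colon E_{s(g)}\to E_{r(g)}$ of degree $c(g)$, antilinear if $\phi(g)=1$, and $\T$ acts by scalars. A \emph{representation} is an $R$-module. It is \emph{finite dimensional} if it is a vector bundle of bounded rank.

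\item An \emph{embedding} is an even equivariant adjointable isometry. A \emph{frame} is a sequence of homogeneous vectors with $\sum_j\eta_j\ip{\eta_j,\xi}=\xi$ for all $\xi$. Frames exist by the stabilization theorem \cite{Kas1}.

\item $\R^{m|m}$ is the graded space $\R^m\oplus\R^m$, and $e$ is the odd symmetry exchanging the summands. Put $\hl=\ell^2_\R(\N)\otimes\R^{1|1}$. A module is \emph{ample} if $E\cong E\ho\hl$. If $E'$ embeds in an ample $E$, then $E'\oplus E\cong E$.

\item Let $\Lambda_x$ be the $L^2$-space of functions $f$ on $(\G^\tau)^x$ with $f(zg)=\bar zf(g)$ for $z\in\T$. It is graded by $c$, and $(u_hf)(g)={}^{\phi(h)}f(h^{-1}g)$. The \emph{regular representation} is $\Hb=\Lambda\ho\hl$, and $\Hb_0$ is its untwisted version.

\item $\Cl_{p,q}$ has $p$ generators of square $-1$ and $q$ of square $1$. We abbreviate
\[\K^\G_n(A):={}^\phi\K^\G_{n,c,\tau}(A)={}^\phi\KK^\G_{c,\tau}(R,A\ho\Cl_{n,0}).\]

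\item For a graded real $\Cst$-algebra $B$, van Daele's group $\K_1(B)$ consists of the odd symmetries in $e+B\ho\Kop(\R^{m|m})$, up to homotopy and addition of copies of $e$. Put $\K_{1+p-q}(B)=\K_1(B\ho\Cl_{p,q})$. Complex algebras are regarded as real ones. These functors are homotopy invariant and continuous, and have long exact sequences \cite{vD1,vD2}. On separable algebras $\K_0$ agrees with real $\KK(\R,\cdot)$ \cite{Roe,BKR}. Hence they have natural external products, and the inclusion of a full corner given by an even multiplier projection induces an isomorphism. Conjugation by an even partial isometry of the multiplier algebra does not change the map induced by a homomorphism supported on its source projection.
\end{itemize}

\section{Asymptotically invariant odd symmetries}\label{sec:2}

We begin by stating the main theorem. The four groups and the maps $\kappa$ are introduced in Definition \ref{def:four}, and the conditions on $\G$ in Definition \ref{def:Kam}. ``Always'' means for all $\G$-algebras $A$ and all $n$.

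\begin{thm}\label{thm:main}
Let $\G$ be any groupoid and let $(\phi,c,\tau)$ be any twist.
\begin{enumerate}
\item The map $\kappa\colon\K_n^\G(A)_{\rm as}\to\K_n^\G(A)$ is always surjective if and only if $\G$ is $\K$-amenable. In this case it is bijective, and $\K_n^\G(A)\cong\K_n(\fL(\Hb\ho A))$.
\item The map $\kappa\colon\K_n^\G(A)_{\rm inv}\to\K_n^\G(A)$ is always surjective if and only if $\G$ is proper. In this case it is bijective, and $\K_n^\G(A)\cong\K_n(\fI(\Hb\ho A))$.
\item The map $\kappa\colon\K_n^\G(A)_{\rm vD}\to\K_n^\G(A)$ is always surjective if and only if $\G$ is proper, $X/\G$ is compact and $\Hb$ is AFGP. In this case it is bijective.
\item The map $\kappa\colon\K_n^\G(A)_{\rm fin}\to\K_n^\G(A)$ is always surjective if $\G$ is $\K$-amenable and $\Hb$ is weakly AFGP, and bijective if moreover $\G$ is amenable. For \'etale $\G$, the first two conditions are also necessary for it to be always surjective.
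\end{enumerate}
\end{thm}

Let $E$ be an $A$-module. Put $\dot u_g=u_g\gamma^{c(g)}$ and $g\cdot T=\dot u_gT_{s(g)}\dot u_g^{-1}$ for $T\in\Lop(E)$. This depends only on the image of $g$ in $\G$ and defines an action of $\G$ on $\Kop(E)$. Fix a strictly positive $\omega\in C_0(\G)$, and let $\delta(T)$ be the operator on $r^*E$ with fibers $\omega(g)(g\cdot T-T_{r(g)})$. Fiberwise,
\begin{equation}\label{eq:leib}
\delta(ST)=\delta(S)\,(g\cdot T)+S\,\delta(T).
\end{equation}
For a bounded family $T_t$, the condition $\|\delta(T_t)\|\to0$ means that $g\cdot T_t-T_t\to0$ uniformly on compact subsets of $\G$. Let $\cP B$ denote the algebra of bounded uniformly continuous maps $[0,\infty)\to B$.

\begin{defn}
We define graded real $\Cst$-algebras
\begin{align*}
\fC(E)&=\{T\in\Lop(E)\mid C_0(X)T\subset\Kop(E)\},\\
\fD(E)&=\{T\in\Lop(E)\mid\delta(T)\in\Kop(r^*E)\},\\
\fI(E)&=\{T\in\fC(E)\mid\delta(T)=0\},\\
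\fL(E)&=\{T\in\cP\fC(E)\mid\|\delta(T_t)\|\to0\},\\
\fM(E)&=\{T\in\cP\fD(E)\mid\|\delta(T_t)\|\to0\},\\
\fN(E)&=\{T\in\cP\fC(E)\mid\|fT_t\|\to0\text{ for all }f\in C_0(X)\},
\end{align*}
and $\fQ(E)=\fD(E)/\fC(E)$. Elements of $\fC(E)$ are called \emph{locally compact}.
\end{defn}

Here $\fN\subset\fL$ are ideals of $\fM$, and $\fI\subset\fL$ as constant paths. An element of $\K_1(\fL(E))$ is given by a uniformly continuous path of odd symmetries $\sigma_t$ on $E\ho\R^{m|m}$ such that $\sigma_t-e$ is locally compact and
\[u_g\sigma_tu_g^{-1}-(-1)^{c(g)}\sigma_t\to0\]
uniformly on compact sets.

An embedding $E\to E'$ induces maps of all these algebras. Two embeddings differ by an invariant even partial isometry, so they induce the same maps on $\K$-theory. We may therefore take inductive limits of $\K$-groups over modules, ordered by embeddability.

The following is Kasparov's lemma on approximate units \cite{Kas2,LG}.

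\begin{lem}\label{lem:unit}
Let $I\subset\Kop(E)$ be an invariant graded ideal and let $F\in\Lop(E)$. Then $I$ has an increasing even approximate unit $(a_k)$ with $\|\delta(a_k)\|+\|[a_k,F]\|\le2^{-k}$.
\end{lem}
\begin{proof}
For any increasing even approximate unit $(b_k)$, the bounded sequence $(\delta(b_k),[b_k,F])$ in $r^*I\oplus I$ tends to $0$ strictly, hence weakly. Take convex combinations over successive disjoint blocks.
\end{proof}

\begin{lem}\label{lem:swindle}
Let $E$ be ample.
\begin{enumerate}
\item The algebras $\fM(E)$, $\fN(E)$ and $\fN(E)\cap\cP\fI(E)$ have zero $\K$-theory.
\item Evaluation at $0$ gives $\K_*(\cP B)\cong\K_*(B)$ for $B=\fC(E),\fD(E),\fI(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The formula $\mu(T)_t=\bigoplus_{k\ge0}T_{t+k}$ maps each algebra to the corresponding algebra of $E^\infty$, because a direct sum of compact operators whose norms tend to $0$ is compact. Write $\mu$ as an orthogonal sum $\iota+\mu'$, where $\iota$ is the term $k=0$. By uniform continuity, $\bigoplus_{k\ge1}T_{t+k-\theta}$ for $0\le\theta\le1$ is a homotopy from $\mu'$ to the conjugate of $\mu$ by the shift. Hence $\iota_*=0$. Since $E^\infty\cong E$, the map $\iota_*$ is also bijective.

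(2) Extend the elements of the kernel of evaluation by zero to $t<0$. The same argument applies to this kernel with $\mu(T)_t=\bigoplus_{k\ge0}T_{t-k}$, which is a finite sum for each $t$.
\end{proof}

\begin{lem}\label{lem:dual}
For ample $E$ there is a natural isomorphism $\K_1(\fQ(E))\cong\K_0(\fL(E))$.
\end{lem}
\begin{proof}
Let $T\in\cP\fD$ and apply Lemma \ref{lem:unit} to $\Kop(E)$. Passing to a subsequence, we may assume $\|(1-a_k)\delta(T_t)\|\le2^{-k}$ for $t\le k+1$. Let $a_t$ be the piecewise linear interpolation. By \eqref{eq:leib}, $(1-a_t)T_t$ lies in $\fM$, while $a_tT_t$ lies in $\cP\fC$. Thus $\fM/\fL=\cP\fD/\cP\fC$. Lemma \ref{lem:swindle} and the long exact sequences give
\[\K_1(\fQ)\xleftarrow{\ \cong\ }\K_1(\cP\fD/\cP\fC)=\K_1(\fM/\fL)\xrightarrow[\cong]{\ \partial\ }\K_0(\fL).\qedhere\]
\end{proof}

A \emph{cycle} on $E$ is an odd self-adjoint $F\in\fD(E)$ with $F^2-1\in\fC(E)$. It is \emph{degenerate} if $F^2=1$ and $\delta(F)=0$. By the end of Section 3 of \cite{Kub}, $\K_0^\G(A)$ is the group of cycles modulo unitary equivalence, operator homotopy and addition of degenerate cycles. (A Kasparov bimodule with a degenerate action of $R$ is compressed to the essential summand of that action.) Lifting odd symmetries therefore defines a homomorphism $\K_1(\fQ(E))\to\K_0^\G(A)$. For any $E$ we obtain
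\[\kappa\colon\K_0(\fL(E))\to\K_0(\fL(E\ho\hl))\cong\K_1(\fQ(E\ho\hl))\to\K^\G_0(A).\]

\begin{prp}\label{prp:all}
The maps $\kappa$ have the following properties.
\begin{enumerate}
\item They induce an isomorphism $\varinjlim_E\K_0(\fL(E))\cong\K_0^\G(A)$, where $E$ runs over all $A$-modules.
\item For ample $E$, the image of $\K_0(\fL(E))$ is the set of classes of cycles on $E$.
\item If $1_E$ is locally compact, then $\kappa[1_E]=\pm[E,0]$.
\end{enumerate}
\end{prp}
\begin{proof}
Since $E\cong E\ho\R^{m|m}$ for ample $E$, Lemma \ref{lem:dual} gives (2). Adding the degenerate cycle $(E\ho\hl,e)$ makes the module of any cycle ample, so the map in (1) is surjective.

A degenerate cycle on an ample module gives zero in $\K_1(\fQ)$, because it lifts to a constant odd symmetry over $\fM$. Suppose that $[F]\in\K_1(\fQ(E))$ vanishes in $\K_0^\G(A)$. There is a degenerate $(E_1,F_1)$ such that $F\oplus F_1$ is operator homotopic to a degenerate $F_2$, and we may take $E_1$ ample. Then $[F]=[F_2]-[F_1]=0$ in $\K_1(\fQ(E\oplus E_1))$. This proves (1).

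For (3), the map $T\mapsto1\ho T$ sends the pair $\Kop(\hl)\subset\Lop(\hl)$ to the pair $\fL(E\ho\hl)\subset\fM(E\ho\hl)$. Let $F$ be an odd operator on $\hl$ which vanishes on an even line and is a symmetry on its complement. Its boundary is, up to sign, the class of the projection onto this line. The cycle $1\ho F$ represents $[E,0]$.
\end{proof}

Since $\fL(E)\ho\Cl_{n,0}=\fL(E\ho\Cl_{n,0})$, we also have $\kappa\colon\K_n(\fL(E))\to\K^\G_n(A)$.

\begin{defn}\label{def:four}
We define four groups, each with a map $\kappa$ to $\K_n^\G(A)$:
\begin{align*}
\K_n^\G(A)_{\rm as}&=\varinjlim\K_n(\fL(V\ho A)),&&V\text{ any representation},\\
\K_n^\G(A)_{\rm inv}&=\varinjlim\K_n(\fI(V\ho A)),&&V\text{ any representation},\\
\K_n^\G(A)_{\rm vD}&=\varinjlim\K_n(\fI(V\ho A)),&&V\text{ finite dimensional},\\
\K_n^\G(A)_{\rm fin}&=\varinjlim\K_n(\fL(V\ho A)),&&V=\textstyle\bigoplus_{i\in\N} V_i,\ V_i\text{ finite dimensional}.
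\end{align*}
\end{defn}

The third is the group of \cite[Definition 5.4]{Kub}, where over a non-compact $X$ we use bounded sections. To prove surjectivity or bijectivity in Theorem \ref{thm:main} it is enough to treat $n=0$, since $A$ may be replaced by $A\ho\Cl_{n,0}$.

\begin{remk}
Let $X$ be compact and let $p_m$ be the projection of $\bigoplus V_i$ onto $\bigoplus_{i\le m}V_i$. Consider the paths in $\fL(V\ho A)$ which, on each bounded interval, satisfy $T_t=p_mT_tp_m$ for some $m$. They form a subalgebra closed under functional calculus. It is dense, as one sees by interpolating between compressions. Thus the symmetries and homotopies defining $\K_1^\G(A)_{\rm fin}$ may be taken over a finite dimensional representation at each time $t$.
\end{remk}

\section{$\K$-amenable groupoids}\label{sec:3}

In this section we prove Theorem \ref{thm:main} (1). We call a module $E$ \emph{proper} if, for some second countable locally compact proper $\G$-space $Z$, it carries a non-degenerate even equivariant $C_0(X)$-linear action of $C_0(Z)$. The representations $\Hb$ and $\Hb_0$ are proper, with $Z=\G$. A tensor product with a proper factor is proper. If $\G$ is proper, so is every module. The next lemma is the twisted form of a standard fact, cf.\ \cite{KS} and \cite[Section 3]{Kub}.

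\begin{lem}\label{lem:proper}
Every proper $A$-module $E$ embeds in $\Hb\ho A$.
\end{lem}
\begin{proof}
Since $Z/\G$ is paracompact, there are real $\chi_i\in C_c(Z)$ such that the sets $\G\cdot\supp\chi_i$ form a locally finite family and
\begin{equation}\label{eq:cut}
\sum_i\int\chi_i(g^{-1}y)^2\,d\lambda(g)=1\qquad(y\in Z).
\end{equation}
Indeed, choose them so that the sum is positive and divide by its square root. Let $(\eta_j)$ be a frame of $E$. For $\xi\in C_c(Z)E$ put
\[(W\xi)_{ij}(g)=\ip{u_g\chi_i\eta_j,\xi}\in A_{r(g)}\qquad(g\in\G^\tau).\]
These sections have compact support, and vanish for all but finitely many $i$. Give the index $(i,j)$ the parity of $\eta_j$. Then $W$ is an even equivariant map to $\Hb\ho A$. Summation over $j$ gives $\ip{W\xi,W\xi}=\sum_i\int\ip{\xi,(g\cdot\chi_i)^2\xi}\,d\lambda(g)=\ip{\xi,\xi}$. The adjoint sends a compactly supported $f$ in the $(i,j)$-component to $\int(u_g\chi_i\eta_j)f(g)\,d\lambda(g)$. It is densely defined, so $W$ is adjointable.
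\end{proof}

\begin{defn}\label{def:Kam}
We write $E\prec E'$ if, for any homogeneous $\xi_1,\dots,\xi_m\in E$, the matrix $(\ip{\xi_i,u_g\xi_j})$ is a limit, uniformly on compact subsets of $\G^\tau$, of matrices $(\ip{\xi_i',u_g\xi_j'})$ with $\xi_i'\in E'$ of the same parities.
\begin{itemize}
\item $\G$ is \emph{$\K$-amenable} if, for the trivial twist $(0,0,0)$, the unit of $\KK^\G(R,R)$ is the class of a cycle on some $V\prec\Hb_0$.
\item $\Hb$ is \emph{weakly AFGP} if $\Hb\prec V$ for some direct sum $V$ of finite dimensional representations.
\end{itemize}
\end{defn}

For groups, $V\prec\Hb_0$ is the usual weak containment, and the first condition is that of Julg--Valette \cite{JV}. An amenable groupoid has real $\xi_k\in C_c(\G)$ with $\ip{\xi_k,u_g\xi_k}\to1$ locally uniformly \cite{ADR}, so $R\prec\Hb_0$ and $\G$ is $\K$-amenable. If $\G$ acts properly on a continuous field of affine Euclidean spaces, the unit factors through a proper $\G$-algebra \cite{Tu}. It is then the class of a cycle on a proper module, so again $\G$ is $\K$-amenable.

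\begin{lem}\label{lem:weak}
If $E\prec E'$ are ample, then $\K_*(\fL(E'))\to\K_*(\fL(E\oplus E'))$ is bijective.
\end{lem}
\begin{proof}
Let $(\eta_j)$ be a frame of $E$. Choose $\eta'_1,\dots,\eta'_k\in E'$ which approximate $\eta_1,\dots,\eta_k$ in the above sense within $k^{-3}$, on the $k$-th member of a compact exhaustion. Multiplying $\sum_{j\le k}\eta_j'\ip{\eta_j,\cdot}$ by $1-1/k$ and by a cutoff function on $X$, we obtain even adjointable contractions $W_k\colon E\to E'$ with
\[\ip{W_k\xi,u_gW_k\eta}\to\ip{\xi,u_g\eta}\qquad(\xi,\eta\in E)\]
uniformly on compact sets. Restricting to units gives $W_k^*W_k\to1$ strictly. On a compact set, $g\mapsto u_g\eta$ is uniformly approximated by finite sums $\sum_if_i(g)\xi_i(r(g))$, so the convergence also holds with $\xi$ replaced by $u_g\eta$. Expanding the inner product, we get $(u_gW_k-W_ku_g)\eta\to0$ uniformly on compact sets.

Let $T\in\fL(E)$ and fix a strictly positive $f\in C_0(X)$. Passing to a subsequence, we have for $t\le k+1$ and all $g$
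\[\|f(1-W_k^*W_k)T_t\|\le2^{-k},\qquad\omega(g)\|(u_gW_k-W_ku_g)T_t\|\le2^{-k}.\]
As $E'$ is ample, we may assume that the $W_k$ have orthogonal ranges. Put $W_{k+\theta}=\cos(\pi\theta/2)W_k+\sin(\pi\theta/2)W_{k+1}$ for $0\le\theta\le1$. By \eqref{eq:leib}, $S_t=W_tT_t$ defines an element of $\fL(E\oplus E')$, and $S^*S-T^*T\in\fN$. Hence the corner of $\fL(E\oplus E')/\fN(E\oplus E')$ given by $E'$ is full. Now apply Lemma \ref{lem:swindle} (1).
\end{proof}

The definition of $\K$-amenability uses complex $\KK$-theory. We next show that antilinear symmetries make no difference.

\begin{lem}\label{lem:real}
For any $\phi$, the groupoid $\G$ is $\K$-amenable if and only if the unit of ${}^\phi\KK^\G(R,R)$ is the class of a cycle on $\Hb_0$.
\end{lem}
\begin{proof}
For $\phi=0$ this follows from Lemma \ref{lem:weak} and Proposition \ref{prp:all} (2). It remains to show that the condition for one homomorphism $\phi$ implies it for any other $\phi'$.

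Let $(V,F)$ be a homotopy from $(R,0)$ to a cycle on $\Hb_0$, regarded as a cycle for the groupoid $\G\times[0,1]$. On $V\ho\bar V$ consider the antilinear involution
\[J(\xi\otimes\bar\eta)=(-1)^{|\xi||\eta|}\eta\otimes\bar\xi.\]
It commutes with $u_g\otimes\bar u_g$, and $J(F\ho1)J=1\ho\bar F$. Take $(a_k)_{k\ge1}$ from Lemma \ref{lem:unit} for $\Kop(V)$, put $a_0=0$, and form the strictly convergent sums
\[M=\sum_k(a_k-a_{k-1})\otimes\frac{\bar a_k+\bar a_{k-1}}2=1-\sum_k\frac{a_k+a_{k-1}}2\otimes(\bar a_k-\bar a_{k-1}).\]
Thus $0\le M\le1$ and $JMJ=1-M$. The tails of the first sum are dominated by $(1-a_k)\otimes1$, so $M(\Kop(V)\otimes1)$ consists of compact operators. The estimates of Lemma \ref{lem:unit} show that $[M,F\ho1]$ is compact, and hence so is $[M,1\ho\bar F]$. They also show that $\delta(M)$ is compact: change one tensor factor at a time, using the first sum for the first factor and the second sum for the second. Therefore
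\[F'=M^{1/4}(F\ho1)M^{1/4}+(1-M)^{1/4}(1\ho\bar F)(1-M)^{1/4}\]
is a cycle commuting with $J$. It is then also a cycle for the $\phi'$-twisted action $(u_g\otimes\bar u_g)J^{\phi(g)+\phi'(g)}$. At one end it is $(R,0)$. At the other end its module is $\Hb_0\ho\bar\Hb_0$, which is proper with $Z$ the quotient of $\G\times_X\G$ by the flip. Apply Lemma \ref{lem:proper} and add a degenerate cycle.
\end{proof}

For the converse statements we cancel the twist by a coefficient algebra, as in \cite[Proposition 3.12]{Kub}.

\begin{lem}\label{lem:morita}
Let $A$ be trivially graded, and let $U$ be a full $A$-module for the twist $(\phi,c,-\tau)$. Give $\Kop(U)$ the action $\Ad u_g$. Then $E\mapsto E\otimes_{\Kop(U)}U$, with the action $\dot u_g\otimes\dot u_g$, is an equivalence from twisted $\Kop(U)$-modules to untwisted $A$-modules. It preserves the algebras $\fL$ and $\fI$, and sends $V\ho\Kop(U)$ to $V\otimes U$.
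\end{lem}
\begin{proof}
On each factor $\dot u_g\dot u_h=(-1)^{c(g)c(h)}\dot u_{gh}$. The signs, the degrees and the actions of $\T$ cancel in the tensor product. Both operators $\dot u_g$ are compatible with $\Ad\dot u_g$ on $\Kop(U)$, so their tensor product is well defined. The Morita isomorphism $T\mapsto T\otimes1$ of compact operator algebras is equivariant by the definition of $g\cdot T$. The inverse functor is $E'\mapsto\Kop(U,E')$, with $\dot u_g\xi=u_g\circ\xi\circ\dot u_g^{-1}$.
\end{proof}

Let $Y\subset X$ be closed and invariant, and let $x\in Y$. For an untwisted $C_0(Y)$-module $E$, evaluation at $x$ and $t=0$ gives
\[\rk_x\colon\K_0(\fL(E))\to\K_0(\Kop(E_x))\to\K_0(\C)=\Z.\]
These maps are compatible with embeddings, and $\rk_x[1_R]=1$.

\begin{lem}\label{lem:test}
Suppose that $\kappa$ is always surjective for one of the groups in Definition \ref{def:four}. Then there is $V$ in the corresponding class such that $[1_R]$ comes, in the inductive limit over untwisted representations, from $\K_0(\fL(V\otimes\bar\Hb))$, or from $\K_0(\fI(V\otimes\bar\Hb))$ in the two invariant cases. In particular $V_x\ne0$ for all $x$.
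\end{lem}
\begin{proof}
Use the coefficient algebra $\Kop(\bar\Hb)$, Proposition \ref{prp:all} (1) and Lemma \ref{lem:morita}. For the last claim apply $\rk_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Suppose that $\kappa$ is always surjective. The representation $V\otimes\bar\Hb$ of Lemma \ref{lem:test} is proper, so it embeds in $\Hb_0$. By Proposition \ref{prp:all} (2), (3) and Lemma \ref{lem:real}, $\G$ is $\K$-amenable.

Conversely, let $\G$ be $\K$-amenable. Lemma \ref{lem:real} and Proposition \ref{prp:all} give $\zeta\in\K_0(\fL(\Hb_0))$ and an untwisted representation $V'\supset R\oplus\Hb_0$ such that $\zeta=[1_R]$ in $\K_0(\fL(V'))$. For an $A$-module $E$ and an untwisted representation $U$, the pointwise tensor product is a homomorphism $\fL(E)\ho\fL(U)\to\fL(E\ho U)$. It gives a product $\times$ on $\K_0$, compatible with embeddings, with $y\times[1_R]=y$. Hence
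\begin{equation}\label{eq:zeta}
y=y\times\zeta\quad\text{in }\K_0(\fL(E\ho V'))\qquad\text{for all }y\in\K_0(\fL(E)).
\end{equation}
The class $y\times\zeta$ is defined over $E\ho\Hb_0$, which embeds in $\Hb\ho A$. By Proposition \ref{prp:all} (1), $\K_0(\fL(\Hb\ho A))\to\K_0^\G(A)$ is surjective.

Let $y\in\K_0(\fL(V\ho A))$ with $\kappa(y)=0$. Then $y$ vanishes over some $E\supset V\ho A$. So $y\times\zeta$ vanishes over $E\ho\Hb_0$, and hence over $\Hb\ho A$. By \eqref{eq:zeta}, $y$ vanishes over $((V\ho V')\oplus\Hb)\ho A$. This proves injectivity on $\K_0^\G(A)_{\rm as}$. If $V=\Hb$, then $(V\ho V')\oplus\Hb$ embeds in $\Hb$, so $y=0$.
\end{proof}

\section{Invariant odd symmetries}\label{sec:4}

In this section we prove Theorem \ref{thm:main} (2) and (3). For proper $\G$ we take $Z=X$ in \eqref{eq:cut}, and define a contractive projection $\av\colon\fC(E)\to\fI(E)$ by
\[\av(T)_x=\sum_i\int\chi_i(s(g))^2\,(g\cdot T)\,d\lambda^x(g).\]
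For $x$ in a compact set, only a compact subset of $\G$ contributes.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $\G$ be proper. Every module embeds in $E=\Hb\ho A$, so $\K_0^\G(A)\cong\K_0(\fL(E))$ and $\K_0^\G(A)_{\rm inv}=\K_0(\fI(E))$. For $T\in\fL$ we have $\av(T)-T\in\fN$. Thus $\fL/\fN=\cP\fI/(\fN\cap\cP\fI)$, and Lemma \ref{lem:swindle} shows that $\fI\subset\fL$ induces an isomorphism.

Conversely, suppose that $\kappa$ is always surjective, and let $K\subset X$ be compact. By Lemmas \ref{lem:test} and \ref{lem:proper}, $[1_R]$ comes from $\K_0(\fI(\Hb_0))$. Applying $\rk_x$, we find for each $x$ an element of $\fI(\Hb_0)$ which is non-zero at $x$. By compactness there is a positive $T\in\fI(\Hb_0)$ with $\|T_x\|\ge1$ on $K$. Choose $f\in C_c(\G)$ with $0\le f\le1$ and $\|(1-f)T_x\|<(2\|T\|)^{-1}$ on $K$, where $f$ acts by multiplication.

Let $g\in\G$ have source and range in $K$, and put $y=r(g)$. If $g\notin(\supp f)(\supp f)^{-1}$, then $f\,(g\cdot f)=0$, and so
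\[T_y^2=T_y\,(g\cdot T)=T_y(1-f)(g\cdot T)+T_yf\,\bigl(g\cdot((1-f)T)\bigr).\]
This has norm less than $1$, a contradiction. Hence $s^{-1}(K)\cap r^{-1}(K)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Assume the three conditions and write $\Hb=\bigoplus V_i$ with $V_i$ finite dimensional. Some compact subset of $X$ meets all orbits. So the algebras $\fI(\bigoplus_{i\le m}V_i\ho A)$ have dense union in $\fI(\Hb\ho A)$. Any finite dimensional $V$ may be taken as the first summand, since $V\oplus\Hb\cong\Hb$. By (2) and continuity, $\kappa$ is bijective.

Conversely, suppose that $\kappa$ is always surjective. By (2), $\G$ is proper.

First we show that $X/\G$ is compact. Otherwise there are distinct orbits $O_k=\G x_k$, $k\in\N$, forming a closed discrete subset of $X/\G$. Let $Y$ be their union. Lemma \ref{lem:test} gives a nowhere zero finite dimensional $V_0$. Apply Lemma \ref{lem:morita} to $A=C_0(Y)$ and $U=\bar V_0|_Y$. We find that every class over an untwisted $C_0(Y)$-module comes from $\K_0(\fI(E))$ for a vector bundle $E$ of bounded rank. For such a class the integers $\rk_{x_k}$ are bounded. Indeed, they come from $\K_0(\prod_k\Kop(E_{x_k}))$. This algebra is unital with inner grading, so each of its classes is a difference of two projections in a matrix algebra of fixed size. On the other hand, let $E'$ be the trivial bundle of rank $k$ on $O_k$. Then $1_{E'}$ is locally compact and $\rk_{x_k}[1_{E'}]=k$. This is a contradiction.

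Next put $B=\fI(\Hb)$. It is separable, and it acts non-degenerately on $\Hb$, as one sees by averaging an approximate unit of $\Kop(\Hb)$. Let $J$ be the ideal generated by the projections onto finite dimensional subrepresentations. We claim that $J=B$.

For an orbit $O$ put $B_O=\fI(\Hb\ho C_0(O))$. Restriction $B\to B_O$ is surjective, by extension and averaging. Let $J_O$ be the image of $J$. By (2) and the hypothesis for $A=C_0(O)$, the map $\K_*(J_O)\to\K_*(B_O)$ is surjective. Evaluation at a point of $O$ identifies $B_O$ with a graded real $\Cst$-algebra of compact operators, so its ideals are direct summands. If $J_O\ne B_O$, the complement of $J_O$ contains a minimal even projection $q$. Then $qB_Oq$ is a finite dimensional graded division algebra. By \cite{Wal} it is graded Morita equivalent to a real or complex Clifford algebra, so $\K_*(qB_Oq)\ne0$. It is a full corner in a direct summand of $B_O$ orthogonal to $J_O$, which contradicts surjectivity. Hence $J_O=B_O$ for all $O$. Each $b\in B$ is therefore within $\varepsilon$ of an element of $J$ on an invariant neighborhood of each orbit. A finite partition of unity on $X/\G$ proves the claim.

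Choose finite dimensional subrepresentations $V_i$ whose projections generate $B$ as an ideal, and put $V=\bigoplus V_i\ho\hl$. The invariant locally compact operators $V\to\Hb$ form a separable graded real Hilbert $\fI(V)$-module, whose algebra of compact operators is $B$. A frame gives homogeneous $m_j$ in this module with $\sum m_jm_j^*=1$ strictly. We may take them even, by multiplying the odd ones by $e$. Then $\xi\mapsto(m_j^*\xi)_j$ embeds $\Hb$ in $V^\infty\cong V$. Since $V$ also embeds in $\Hb$, we get $\Hb\cong\Hb\oplus V\cong V$. Thus $\Hb$ is AFGP.
\end{proof}

\section{Finite dimensional representations of non-proper groupoids}\label{sec:5}

We start with a criterion for the weak AFGP property. On \'etale groupoids we use counting measures.

\begin{lem}\label{lem:map}
Let $\G$ be \'etale. Suppose that for each $x\in X$,
\begin{enumerate}
\item[(a)] some finite dimensional twisted representation is non-zero at $x$, and
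\item[(b)] each $g\in\G_x^x\setminus\{x\}$ acts non-trivially in some finite dimensional untwisted representation.
\end{enumerate}
Then $\Hb$ is weakly AFGP.
\end{lem}
\begin{proof}
Let $K\subset\G\setminus X$ be compact and let $\varepsilon>0$. For $g\in\G_x^x\setminus\{x\}$ there is a unit vector $v$ in an evenly graded finite dimensional untwisted representation with $|\ip{v,u_gv}|<1$. If $\phi(g)=0$, use (b) and add a copy of $R$. If $\phi(g)=1$, use $(1,i)/\sqrt2$ in $R^2$.

The set $K\cap\G_x^x$ is finite. Taking tensor powers and using (a), we get an even unit vector $\eta_x$ in a finite dimensional twisted representation with $|\ip{\eta_x,u_g\eta_x}|<\varepsilon$ on this set. Extend it to an even unit section near $x$. By compactness of $K$, the inequality holds for all $g\in K$ with source and range in some neighborhood of $x$. Take a locally finite partition of unity $(f_i)$ subordinate to these neighborhoods, and put $\eta=\bigoplus f_i^{1/2}\eta_{x_i}$. This is a unit section of a sum of finite dimensional representations, and $|\ip{\eta,u_g\eta}|\le\varepsilon$ on $K$ by the Cauchy--Schwarz inequality.

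For compactly supported $f\in\Lambda$ put $(\Phi f)(x)=\sum_{g\in\G^x}f(g)u_g\eta$. The terms do not depend on the lift of $g$, and $\Phi$ is even and equivariant. Fix $f,f'$ and a compact set of elements $h$. For large $K$, the difference $\ip{\Phi f,u_h\Phi f'}-\ip{f,u_hf'}$ is a sum of a bounded number of terms of size $O(\varepsilon)$. Take the direct sum over a sequence with $K$ exhausting $\G\setminus X$ and $\varepsilon\to0$, and tensor with $\hl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
Let $\G$ be $\K$-amenable, and let $\Hb\prec V$ with $V$ an ample sum of finite dimensional representations. Then $\Hb\ho A\prec V\ho A$. By Lemma \ref{lem:weak} and (1), the map
\[\K_0(\fL(V\ho A))\cong\K_0(\fL((V\oplus\Hb)\ho A))\to\K_0^\G(A)\]
is surjective. If $\G$ is amenable, every representation $V'$ satisfies $V'\prec V'\ho\Hb_0\prec\Hb\prec V$. Lemma \ref{lem:weak} then gives $\K_0^\G(A)_{\rm fin}=\K_0^\G(A)_{\rm as}$.

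Conversely, let $\G$ be \'etale and let $\kappa$ be always surjective. Then $\G$ is $\K$-amenable by (1), and Lemma \ref{lem:test} gives condition (a). Suppose that (b) fails for $g_0\in\G_x^x\setminus\{x\}$. Since $g_0$ acts trivially on $R$, we have $\phi(g_0)=0$. Let $C$ be the cyclic group generated by $g_0$, and put $B=C^*(C)=C(\hat C)$, with pointwise complex conjugation.

Let $S=s^{-1}(x)/C$, a countable $\G$-set over $X$. Choose coset representatives $\rho(m)$ with $\rho(C)=x$, and define $w(g,m)\in C\subset B$ by $g\rho(m)=\rho(gm)w(g,m)$. On the closure of $C_0(X)\ell^\infty(S,B)$ put
\[(\alpha_gf)(gm)={}^{\phi(g)}f(m),\qquad(u_gf)(gm)={}^{\phi(\rho(gm))}w(g,m)\cdot{}^{\phi(g)}f(m),\]
where $g$ ranges over an open bisection. The first formula defines an action on the algebra, and the second an untwisted action on the free module of rank one. As $\G$ has a countable base of bisections, there is a separable $\Cst$-subalgebra $A\supset C_0(X)\cdot1$ preserved by both. The module $E=(A,u)$ has locally compact identity.

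Let $V_0$ be finite dimensional and non-zero at $x$. It is non-zero on the closure of the orbit of $x$, so $U=\bar V_0\otimes A$ is full. By Lemma \ref{lem:morita} and Proposition \ref{prp:all}, $[E,0]$ is the class of a cycle on $V'\otimes A$, where $V'$ is a sum of finite dimensional untwisted representations. The element $g_0$ acts trivially on $V'_x$.

Evaluation at the coset $C$ is a $C$-invariant homomorphism $A_x\to B$. It induces
\[{}^\phi\KK^\G(R,A)\to\KK^C(\C,B)=\KK(B,B),\]
and $[E,0]$ is sent to the identity. So the identity is the class of a cycle on which $C$ acts trivially, and it factors through the trivial character $B\to\C$. This is impossible, since $\K_0(B)\oplus\K_1(B)$ has rank at least two. Hence (b) holds, and Lemma \ref{lem:map} applies.
\end{proof}

\begin{exmp}
For a countable group with the trivial twist, (b) says that the group is maximally almost periodic. So $\K_*^\G(A)_{\rm fin}\to\K_*^\G(A)$ is always surjective exactly when $\G$ is $\K$-amenable and maximally almost periodic.

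For $\G=\Z^2$ with the magnetic twist of flux $2\pi\theta$, Theorem \ref{thm:main} (1) applies for every $\theta$. Condition (a) holds exactly for rational $\theta$. Thus $\K_*^\G(A)_{\rm fin}\cong\K^\G_*(A)$ for all $A$ exactly when $\theta$ is rational.
\end{exmp}

\begin{remk}
Amenability cannot simply be omitted from the bijectivity statement in Theorem \ref{thm:main} (4). The group $\G=SL_2(\Z[1/p])$ is residually finite and has the Haagerup property. Its finite dimensional unitary representations factor through congruence quotients \cite{Ser}, so the trivial representation is isolated among them \cite{Sel}. Let $V$ be any ample sum of them with $R\subset V$ and $\Hb\prec V$. The projection $q$ onto the invariant vectors of $V\oplus\Hb$ lies in the image of $C^*(\G)$. Hence compression by $q$ is a homomorphism on $\fL/\fN$. On $\K_0$ it kills the class $\zeta$ of \eqref{eq:zeta} but not $[1_R]$. By Lemma \ref{lem:weak}, $[1_R]-\zeta$ gives a non-zero element of $\K_0^\G(\C)_{\rm fin}$ in the kernel of $\kappa$.
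\end{remk}

\section{Exact sequences and gapped Hamiltonians}\label{sec:6}

We now extend the long exact sequence of \cite[Section 5]{Kub}, on which the bulk-edge correspondence of that paper rests.

\begin{thm}\label{thm:les}
Let $\G$ be $\K$-amenable. Every extension $0\to I\to A\to A/I\to0$ of $\G$-algebras has a natural long exact sequence
\[\cdots\to\K^\G_n(I)\to\K^\G_n(A)\to\K^\G_n(A/I)\xrightarrow{\partial}\K^\G_{n-1}(I)\to\cdots,\]
where $\partial$ is van Daele's boundary map for the extension
\[0\to\fL(\Hb\ho I)\to\fL(\Hb\ho A)\to\fL(\Hb\ho A/I)\to0.\]
\end{thm}
\begin{proof}
We first check that the last sequence is exact. The sequence of compact operator algebras is exact. By a partition of unity on $X$, so is the sequence of the algebras $\fC$. The functor $\cP$ preserves surjections, because piecewise linear paths with equally spaced nodes are dense and can be lifted. It remains to make a lift asymptotically invariant.

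Let $\tilde T\in\cP\fC(\Hb\ho A)$ lift $T\in\fL(\Hb\ho A/I)$. Apply Lemma \ref{lem:unit} to the ideal $\Kop(\Hb\ho I)$. By the formula for the quotient norm, after passing to a subsequence we have
\[\|(1-a_k)\delta(\tilde T_t)\|\le\|\delta(T_t)\|+2^{-k}\qquad(t\le k+1).\]
With $a_t$ the linear interpolation, \eqref{eq:leib} shows that $(1-a_t)\tilde T_t$ is a lift in $\fL(\Hb\ho A)$.

Next we check that the isomorphism of Theorem \ref{thm:main} (1) is natural for $\psi\colon A\to A'$. The construction of $\kappa$ commutes with $E\mapsto E\otimes_\psi A'$. The module $E'=(\Hb\ho A)\otimes_\psi A'$ is a closed, possibly uncomplemented, submodule of $\Hb\ho A'$. The two inclusions of $\fL(E')$ in $\fL(E'\oplus(\Hb\ho A'))$ factor through the two corners of $\fL(E'\oplus E')$, so they agree on $\K$-theory. This gives naturality, and the theorem follows.
\end{proof}

The next proposition shows that the hypothesis cannot be dropped. It combines the groupoid of \cite{HLS} with the mapping cone argument by which excision fails for $C(X)$-linear $\KK$-theory, cf.\ \cite{DM}.

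\begin{prp}
There is an \'etale groupoid $\G$ with compact unit space such that, for the trivial twist, $\K_1^\G$ is not half-exact on commutative $\G$-algebras. In particular $\K_1^\G$ is not the van Daele group of any exact functor of $A$.
\end{prp}
\begin{proof}
Let $\Gamma=SL_3(\Z)$, with principal congruence subgroups $\Gamma(m)$, and let $X=\N\cup\{\infty\}$. Let $\G$ be the quotient of $\Gamma\times X$ with fibers $\Gamma/\Gamma(2^k)$ at $k$ and $\Gamma$ at $\infty$. It is a Hausdorff \'etale groupoid \cite{HLS}. Let $\G$ act trivially on
\[A=C_0\bigl((X\times\{0\})\cup(\{\infty\}\times[0,1))\bigr).\]
The ideal $I=C_0(\N\times\{0\})$ has annihilator $I'=C_0(\{\infty\}\times(0,1))$. The quotient $A/I=C_0([0,1))$ is equivariantly contractible, so $\K_1^\G(A/I)=0$. It is enough to show that $\K_1^\G(I)\to\K_1^\G(A)$ is not surjective.

The groups $\Gamma(3)$ and $\Gamma$ have property (T). Let $q\in C^*(\Gamma)$ be the difference of their Kazhdan projections. The algebra $C^*(\Gamma)$ acts on every $A\ho\Cl_{1,0}$-module $E$, and commutes with every cycle $F$ modulo compact operators. Since $\Gamma(3)$ surjects onto $\Gamma/\Gamma(2^k)$, the projection $q$ vanishes on the fibers over $\N$. So $qE$ is a Hilbert module over $I'\ho\Cl_{1,0}$, and $(E,F)\mapsto(qE,qFq)$ defines a homomorphism
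\[\K_1^\G(A)\to\K_1(I')=\Z.\]
It vanishes on the image of $\K_1^\G(I)$. The tensor product of $\ell^2(\Gamma/\Gamma(3))$ with the Bott cycle of $I'$ is supported over $\infty$, so it is a cycle for $\G$. On it the homomorphism takes the value $[\Gamma:\Gamma(3)]-1\ne0$.
\end{proof}

Finally, for trivially graded algebras the odd symmetries become flattened Hamiltonians. The following extends \cite[Theorem 5.14 (1)]{Kub} and uses the same algebraic substitution.

\begin{cor}
Let $\G$ be $\K$-amenable and let $A$ be trivially graded. Consider uniformly continuous paths $h_t$ of symmetries on finite sums of copies of $\Hb\otimes A$ such that $h_t-\gamma$ is locally compact and
\[u_gh_tu_g^{-1}-(-1)^{c(g)}h_t\to0\]
uniformly on compact sets. Modulo uniform homotopy and addition of copies of $\gamma$, they form a group isomorphic to ${}^\phi\K^\G_{0,c,\tau}(A)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} (1), the latter group is $\K_1(\fL(\Hb\otimes A)\ho\Cl_{0,1})$. The generator $\epsilon$ of $\Cl_{0,1}$ anticommutes with $e$. Conjugation by $(1+\epsilon e)/\sqrt2$ therefore replaces the base point $e$ by $\epsilon$. Identify $\Hb\ho\R^{1|1}$ with $\Hb$. An odd self-adjoint element has the form $\sigma=\sigma_1+\sigma_0\epsilon$, with $\sigma_j$ self-adjoint of degree $j$. It is a symmetry exactly when $\sigma_0\sigma_1=\sigma_1\sigma_0$ and $\sigma_0^2+\sigma_1^2=1$, that is, exactly when $h=\sigma_1+\sigma_0\gamma$ is a symmetry. The base point $\epsilon$ corresponds to $\gamma$. Since
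\[u_ghu_g^{-1}=(-1)^{c(g)}\bigl(g\cdot\sigma_1+(g\cdot\sigma_0)\gamma\bigr),\]
asymptotic invariance of $\sigma$ is equivalent to the stated condition on $h$.
\end{proof}

\end{document}
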